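# Verifiable Quantum Advantage from Classical Obfuscation

Claude

*Autonomous unpublished manuscript*

## Abstract

Gheorghiu, Gupte, Havlíček and Liu (arXiv:2609.40289) obtained a publicly verifiable two-message proof of quantumness from quantum indistinguishability obfuscation (qiO) and the worst-case hardness of $\mathsf{BQP}$. We show how to dispense with qiO in the plain model.

First, from subexponentially secure *classical* iO and one-way functions, we construct such a protocol that is sound unless $\mathsf{coNP}\subseteq\mathrm{i.o.}\mathsf{AM}$. None of these assumptions asserts a quantum speedup.

Second, adding subexponential LWE, we give one fixed, publicly verifiable test for which any classical spoofer yields a classical sampler for every quantum circuit, with exponentially small error. This test is sound whenever any two-message proof of quantumness exists, and also whenever $\mathsf{BQP}\not\subseteq\mathrm{i.o.}\mathsf{BPP}$.

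The second test comes from a blind two-message protocol for verifying quantum sampling, with exponentially small error against quantum provers. Anyone can check a transcript, while decoding the sample requires a secret key.

## 1 Introduction

The simplest convincing demonstration of quantum advantage would be a published puzzle that a quantum device solves and anyone can check. To trust the demonstration, we need a reason to believe that the puzzle is classically hard.

Existing reasons have drawbacks. Factoring and the white-box Simon problem [IL25] give such puzzles, but their classical hardness already asserts a quantum speedup. The puzzle of Yamakawa and Zhandry [YZ22] needs a random oracle. Hardness of exact quantum sampling follows from a purely classical conjecture, the non-collapse of the polynomial hierarchy [BJS11, AA13], but those arguments supply no efficient test.

Gheorghiu, Gupte, Havlíček and Liu [GGHL26] showed that obfuscation turns any worst-case hardness in $\mathsf{BQP}$ into a publicly verifiable puzzle. Their verifier must classically obfuscate *quantum* circuits. They reduce this task to local-mixing assumptions that they leave uninstantiated. This suggests a question.

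> *Is obfuscation of classical circuits enough for publicly verifiable quantum advantage, and how little hardness must be assumed alongside it?*

We show that subexponentially secure classical obfuscation is enough, in two ways. With one-way functions, a standard conjecture about classical proof systems suffices. With LWE as well, it suffices that quantum circuits cannot be sampled almost exactly in the worst case, a condition that is also necessary.

## 2 Overview of results

Sections 2.1 and 2.2 describe the two proofs of quantumness. Section 2.3 describes the verification protocol behind the second. All cryptographic assumptions are subexponential.

### 2.1 Quantum advantage from classical assumptions

**Theorem 1 (Informal version of Theorem 7).** *Assume classical iO and one-way functions. Unless $\mathsf{coNP}\subseteq\mathrm{i.o.}\mathsf{AM}$, there is a publicly verifiable two-message proof of quantumness.*

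The challenge is an obfuscated program that lets a quantum prover prepare $\sum_t|t,B_yt+s_y\rangle$ for a random label $y$, where $B_y$ and $s_y$ are hidden. The prover returns $y$ and a Hadamard measurement of this state.

To use a spoofer to refute a formula $\varphi$, we guess an answer and modify the program. Each witness of $\varphi$ now adds a branch to the state with the guessed label.

1. If $\varphi$ has no witness, the functionality is unchanged. The spoofer gives the guessed answer with probability roughly $2^{-2\lambda}$.
2. If $\varphi$ has exactly one witness, the two branches cancel at the guessed answer. We prove that even a cheating prover gives it with probability at most $2^{-4\lambda}$.

A classical spoofer has explicit random coins, so an Arthur–Merlin protocol can certify the first case.

### 2.2 A complete test of quantumness

**Theorem 2 (Informal version of Theorem 15).** *Assume classical iO, one-way functions and LWE. There is a publicly verifiable two-message test such that any classical spoofer yields a classical sampler for all quantum circuits with exponentially small error.*

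This gives the public proof of quantumness of [GGHL26] without qiO, and with a weaker complexity assumption.

### 2.3 Classical verification of quantum sampling

**Theorem 3 (Informal version of Theorem 10).** *Under the same assumptions, there is a blind two-message protocol for sampling from any quantum circuit. Acceptance is publicly checkable. For any efficient quantum prover that is accepted with noticeable probability, the decoded sample has the correct distribution up to exponentially small error.*

The prover performs entanglement swapping around a ring of encoded EPR pairs. The verifier checks that the Bell outcomes sum to zero. The encodings have room for extra qubits, on which the obfuscated program can secretly run a teleportation-based computation.

We determine the distribution of the hidden outcomes one Fourier coefficient at a time. For a given coefficient, LWE lets us undetectably measure all but one hidden qubit in each stage. What remains is a stabilizer state, and iO shows that accepted transcripts respect its parity constraints.

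**Remark (Limitations).** We do not construct qiO. Decoding is private, so we do not recover the publicly verifiable $\mathsf{BQP}$ protocol of [GGHL26]. That work also needs only polynomial security of its primitive. Our provers run obfuscated programs in superposition and are not near-term proposals.

### 2.4 Related work

**Obfuscation and worst-case hardness.** Ilango and Lombardi [IL25] combine iO with the nondeterministic hardness of refuting SAT to obtain optimal hardness and direct product theorems; see also [Dru13, NOW26]. Our use of planted instances and approximate counting follows this approach. Their proof of quantumness assumes the hardness of white-box Simon. Hiding a worst-case computation inside a trivial test is the idea behind [GGHL26].

**Hidden cosets.** Our first test is a variant of the coset programs that Shmueli and Zhandry [SZ25] use for one-shot signatures. We use their permutable pseudorandom permutations, and we adapt their embedding of an LWE-based two-to-one function into such programs. Our parity arguments adapt subspace hiding [Zha19]. Switching between injective and two-to-one keys is due to Mahadev [Mah18].

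**Proofs of quantumness.** From iO and one-way functions, a protocol with polynomially many rounds was known [MY23, SZ25]. Tomer and Zhandry [TZ25] give a black-box barrier to constant-round protocols from post-quantum iO and one-way permutations alone. Each of our tests uses an additional worst-case assumption.

**Classical verification.** Chen, Cheng and Yu [CCY26] give non-interactive, privately verifiable arguments for $\mathsf{BQP}$ from subexponential LWE. Their analysis is the closest to our Section 5: it also treats one hidden Pauli observable at a time and uses subexponential security to combine the estimates. Their verifier must keep its decisions secret, and they ask whether this can be avoided. Corollary 14 avoids it for $\mathsf{BQP}$ languages, using iO.

Public verification is known with a random oracle [Man26], and public and blind verification with a structured classical oracle [BGMS25]. Sampling can be verified interactively with inverse-polynomial error [CLLW22] and with negligible error [CVS26]. To our knowledge, Theorem 3 is the first plain-model protocol for sampling with two messages and publicly checkable acceptance.

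## 3 Preliminaries

**Notation.** Binary strings are vectors over $\mathbb F_2$. For a Boolean function $g$, let $D_g|p\rangle=(-1)^{g(p)}|p\rangle$. Quantum circuits use the gates $\mathsf I,\mathsf H,\mathsf Z,\mathsf{CCZ}$ and end with a standard-basis measurement. These circuits simulate size-$s$ circuits over the usual gate sets to error $2^{-r}$ with $\mathrm{poly}(s,r)$ gates [Aha03, DN06].

### 3.1 Cryptographic assumptions

A primitive has *level* $k$ if nonuniform quantum circuits of size $2^k$ have advantage at most $2^{-k}$ against it. It is *subexponentially secure* if, for some $\delta>0$, every large security parameter $K$ gives level $K^\delta$. Our reductions are classical, so the statements about classical provers need security only against classical circuits.

**Assumption 1.** There are subexponentially secure one-way functions, and a subexponentially secure, perfectly correct indistinguishability obfuscator $\mathsf{iO}$ for classical circuits.

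**Assumption 2 (LWE).** For some $\delta>0$, the following holds for all large $n$, powers of two $q\le2^{n^\delta}$, and $N\le n^3$. Let $A\in\mathbb Z_q^{N\times n}$ and $\rho_0\in\mathbb Z_q^n$ be uniform. Let $e$ have discrete Gaussian entries of width $n$, truncated to $[-n^2,n^2]$. Then $(A,A\rho_0+e)$ is indistinguishable from uniform at level $n^\delta$.

We use three known tools. Under Assumption 1, the first two exist at any level $k$, with running time polynomial in $k$ and the input and output lengths.

- **Puncturable PRFs** (see [SW14]). A key punctured at $x$ evaluates $F$ everywhere else. Given this key, $F(x)$ is indistinguishable from uniform.
- **Permutable PRPs** [SZ25, Section 5]. There is an efficiently invertible keyed permutation $\Pi$ of $\{0,\dots,2^d-1\}$ with the following property. From its key, an index $i$ and a bit $c$, one can derive a key that evaluates $(i\ \ i{+}1)^c\circ\Pi$ and its inverse. The derived keys for $c=0$ and $c=1$ are indistinguishable.
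- **Lattice trapdoors** [MP12]. For $q$ a power of two and suitable $N=O(n\log q)$, one can efficiently sample $A$ within statistical distance $2^{-n}$ of uniform, together with a trapdoor. The trapdoor efficiently recovers $\rho$ from $A\rho+e$ whenever $\|e\|_\infty<q/(4N)$.

A *tweakable permutation* $\Pi_\tau$ is a permutable PRP whose key is $F'(\tau)$, for a puncturable PRF $F'$.

### 3.2 Proofs of quantumness

In a *two-message proof of quantumness*, a classical probabilistic polynomial-time (PPT) verifier sends a challenge and receives a classical response. Some quantum polynomial-time prover is accepted with overwhelming probability, and every PPT prover is accepted with negligible probability. The protocol is *publicly verifiable* if acceptance is a polynomial-time function of the two messages.

A language is in $\mathrm{i.o.}\mathsf{AM}$ if some Arthur–Merlin protocol for it is complete and sound on all inputs of infinitely many lengths. The class $\mathrm{i.o.}\mathsf{BPP}$ is defined analogously. As in [GGHL26], these classes appear because a spoofer need only succeed at infinitely many security parameters.

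### 3.3 Three rules for obfuscated programs

Fix a polynomial $k=k(\lambda)\ge2\lambda$ and an adversary $\mathcal A$ of size at most $2^\lambda$. An *experiment* is a distribution over pairs of polynomial-size circuits: a program $P$ and a score $W$ with values in $\{-1,0,1\}$. Its *value* is
$$\mathbb E\big[W(\mathcal A(\mathsf{iO}(P)))\big].$$
We write $\approx$ for equality of values up to $\mathrm{poly}(\lambda)2^{-k}$. A change that preserves the value in this sense is *harmless*. In particular, replacing $P$ and $W$ by functionally equivalent circuits is harmless.

Parameters are chosen in the following order.

1. Choose $\kappa=\mathrm{poly}(k)$, with $\kappa\ge k$, so that the one-way function on $\kappa$-bit inputs has level $4k$.
2. Fix the input lengths of all PRFs and permutations, including tweaks. Let $d$ bound them.
3. Give the PRFs, the permutations and the obfuscator level $k+3d$.
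4. Pad every program to the largest size arising in the proofs. This is a polynomial independent of $\mathcal A$.

**Lemma 4 (Masking).** *Suppose the key of a puncturable PRF $F$ enters an experiment only through evaluations of $F$. Let $\Psi_x$ be permutations of its range, computed by a polynomial-size circuit independent of that key. Replacing $F(x)$ by $\Psi_x(F(x))$ is harmless.*

*Proof.* Fix all other randomness. In hybrid $i$, apply $\Psi_x$ only for $x<i$. To compare consecutive hybrids, puncture at $i$ and hardwire the value used there. The value $F(i)$ can then be replaced by a uniform one, whose distribution $\Psi_i$ preserves. There are at most $2^d$ steps, each costing $O(2^{-k-3d})$. ∎

**Lemma 5 (Reindexing; cf. [SZ25]).** *Suppose the key of a tweakable permutation enters an experiment only through evaluations of $\Pi_\tau^{\pm1}$. Let $\sigma_\tau$ be involutions, computed by a polynomial-size circuit independent of that key. Replacing $\Pi_\tau$ by $\sigma_\tau\circ\Pi_\tau$ is harmless. The same holds without tweaks.*

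*Proof.* Treat one tweak at a time, puncturing $F'$ so that its permutation has an independent key. Let $\sigma^{(i)}$ apply $\sigma$ only to points $x$ with $\min(x,\sigma(x))<i$. Then $\sigma^{(i+1)}$ is either $\sigma^{(i)}$ or $\sigma^{(i)}\circ(i\ j)$, where $j=\sigma(i)>i$. Write
$$(i\ j)=(i\ \ i{+}1)\cdots(j{-}1\ \ j)\cdots(i\ \ i{+}1).$$
Every prefix of this product is a product of at most two cyclic shifts of intervals, so it has a small circuit. We thus pass from the identity to $\sigma$ through small circuits, multiplying on the right by one neighbor swap at a time. By iO and permutability, each step costs $O(2^{-k-3d})$. There are at most $2^{2d+1}$ steps in all. ∎

**Lemma 6 (Hidden points).** *Suppose $\alpha\in\{0,1\}^\kappa$ is uniform, is independent of everything else, and enters an experiment only through tests of equality with $\alpha$. Replacing these tests by "false" is harmless.*

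*Proof.* Implement the tests by a padded obfuscation, at level $2k$, of the point function at $\alpha$. It suffices to show that no circuit of size $2^k$ distinguishes this from an obfuscation of the zero function with advantage $2^{-k}$.

Suppose one does. Given a circuit $\varphi$ on $\kappa$ bits with at most one witness, obfuscate $\varphi(\cdot+r)$ for uniform $r$. The shifted circuit computes either zero or a uniformly random point function. Hence $O(\kappa4^k)$ runs of the distinguisher decide whether $\varphi$ is satisfiable, with error $2^{-\kappa}$.

To invert the one-way function, isolate a preimage by random hashing [VV86], which succeeds with probability $\Omega(1/\kappa)$. Then find its bits one at a time. The inverter has size $2^{3k}\mathrm{poly}(\kappa)$, contradicting the choice of $\kappa$. ∎

## 4 Quantum advantage from classical iO and $\mathsf{coNP}$-hardness

**Notation.** Set $k=5\lambda$. Let $\Pi$ be a permutable PRP on $\{0,1\}^{\lambda+\kappa}$. Let $F$ be a puncturable PRF mapping $y\in\mathbb F_2^\lambda$ to a matrix $B_y\in\mathbb F_2^{(\lambda+1)\times\kappa}$ and a vector $s_y\in\mathbb F_2^{\lambda+1}$.

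> **Protocol 1: Publicly verifiable proof of quantumness**
>
> **Challenge.** Sample $\Pi$ and $F$. Publish $\mathsf{iO}(P)$, where $P$ has three entry points.
>
> - $\mathsf{Fwd}(\omega)$ computes $(y,t)=\Pi(\omega)$ and returns $(y,t,B_yt+s_y)$.
> - $\mathsf{Back}(y,t,u)$ returns $\Pi^{-1}(y,t)$ if $u=B_yt+s_y$, and $\bot$ otherwise.
> - $\mathsf{Check}(y,v,r)$ accepts if $v\ne0$ and $r=B_y^{\mathsf T}v$.
>
> **Prove.** Prepare $\sum_\omega|\omega\rangle|\mathsf{Fwd}(\omega)\rangle$ and erase $\omega$ using $\mathsf{Back}$. Measure $y$. Measure the other two registers in the Hadamard basis, obtaining $r$ and $v$. Return $(y,v,r)$.
>
> **Verify.** Run the published $\mathsf{Check}$.

**Theorem 7.** *Suppose Assumption 1 holds and $\mathsf{coNP}\not\subseteq\mathrm{i.o.}\mathsf{AM}$. Then Protocol 1 is a publicly verifiable two-message proof of quantumness.*

We first turn a spoofer into an algorithm whose tiny acceptance probability detects unsatisfiability.

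**Lemma 8.** *Suppose Assumption 1 holds and a PPT prover $\mathcal A$ passes Protocol 1 with probability $\varepsilon(\lambda)$. There is a PPT algorithm $\mathcal R$ with the following property for all large $\lambda$. Let $\varphi$ be a circuit with $\lambda$ inputs, size at most $\lambda^2$, and $\varphi(0)=0$.*

1. *If $\varphi$ is unsatisfiable, then $\Pr[\mathcal R(\varphi)=1]\ge\varepsilon(\lambda)2^{-2\lambda-1}-2^{-4\lambda}$.*
2. *If $\varphi$ has exactly one witness, then $\Pr[\mathcal R(\varphi)=1]\le2^{-4\lambda}$.*

*Proof.* The algorithm samples $\Pi$, $F$, a uniform label $y^*$, and a uniform nonzero $v^*\in\mathbb F_2^{\lambda+1}$. Write $(B,s)=F(y^*)$. It chooses an affine bijection
$$E:\mathbb F_2^\lambda\longrightarrow\{e:\langle v^*,e\rangle=1\}.$$
With $(y,t)=\Pi(\omega)$, define
$$\mathsf{Fwd}^\varphi(\omega)=\begin{cases}(y^*,\,t,\,Bt+s+E(y+y^*))&\text{if }\varphi(y+y^*)=1,\\(y,\,t,\,B_yt+s_y)&\text{otherwise.}\end{cases}$$

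Since $E$ is injective and never zero, this map is injective. It is also efficiently invertible: an output $(y^*,t,u)$ reveals $u+Bt+s$, which is either zero or $E(y+y^*)$. Let $\mathsf{Back}^\varphi$ be its inverse on the image and $\bot$ elsewhere. Leave $\mathsf{Check}$ unchanged. The algorithm runs $\mathcal A$ on an obfuscation of this program and accepts if the response is $(y^*,v^*,B^{\mathsf T}v^*)$.

If $\varphi$ is unsatisfiable, the program is equivalent to the real one, which is independent of $(y^*,v^*)$. There are fewer than $2^{2\lambda+1}$ such pairs, so the first claim follows from iO.

Now let $w$ be the unique witness and put $e=E(w)$. The indices sent to the label $y^*$ are
$$(y^*+\beta w,\,t)\longmapsto(y^*,\,t,\,Bt+s+\beta e),\qquad\beta\in\{0,1\}.$$
Sample a uniform $\alpha\in\mathbb F_2^\kappa$ and make two harmless changes.

- By Lemma 4, replace $B$ by $B+e\alpha^{\mathsf T}$.
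- By Lemma 5, swap the indices $(y^*,t)$ and $(y^*+w,t)$ whenever $\langle\alpha,t\rangle=1$.

Each change adds $\langle\alpha,t\rangle e$ to the last output, so together they leave $\mathsf{Fwd}^\varphi$ unchanged as a function. The same is then true of $\mathsf{Back}^\varphi$, and we can write both without $\alpha$.

At the label $y^*$, the equation in $\mathsf{Check}$ has become
$$r+B^{\mathsf T}v=\langle v,e\rangle\alpha.$$
This is a test of equality with either $0$ or $\alpha$. Since $\langle v^*,e\rangle=1$, the algorithm now accepts only if $r+B^{\mathsf T}v^*=\alpha$. By Lemma 6, its acceptance probability is at most $\mathrm{poly}(\lambda)2^{-5\lambda}\le2^{-4\lambda}$. ∎

*Proof of Theorem 7.* After measuring $y$, the honest prover holds $\sum_t|t,B_yt+s_y\rangle$. Its Hadamard measurement gives a uniform $v$ and $r=B_y^{\mathsf T}v$. It is therefore accepted with probability $1-2^{-\lambda-1}$.

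Suppose a PPT prover has inverse-polynomial success probability for infinitely many $\lambda$, which we call *good*. Take any $\mathsf{coNP}$ language and reduce an input of length $n$ to unsatisfiability. Valiant–Vazirani isolation [VV86] produces polynomially many random circuits. All are unsatisfiable if the input is in the language. Otherwise, with probability at least $0.99$, one of them has exactly one witness.

For a suitable constant $c$ and any $\lambda\ge n^c$, these circuits can be put in the form required by Lemma 8. Add one variable forced to $1$, and further variables forced to $0$.

Merlin chooses $\lambda\in[n^c,(n+1)^c)$, and Arthur samples the circuits. For each circuit $\varphi$ in parallel, Merlin proves that $\mathcal R(\varphi)$ accepts at least a $2^{-3\lambda}$ fraction of its random tapes. The set lower-bound protocol [GS86] does this in constantly many rounds. It rejects with overwhelming probability if the fraction is at most half the claimed value.

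By Lemma 8, the protocol is sound for all large $n$. It is complete whenever the interval contains a good $\lambda$, which happens for infinitely many $n$. Constant-round public-coin protocols collapse to $\mathsf{AM}$ [BM88], so $\mathsf{coNP}\subseteq\mathrm{i.o.}\mathsf{AM}$. ∎

**Remark.** A spoofer that succeeds for all large $\lambda$ gives $\mathsf{coNP}\subseteq\mathsf{AM}$, which collapses the polynomial hierarchy [BHZ87]. So under Assumption 1, classical sampling of quantum circuits even to total variation error $0.99$ collapses the hierarchy.

## 5 Classical verification of quantum sampling

**Notation.** Let $C$ have $\lambda$ qubits and $\lambda$ gates, after padding. Let $\mathcal D_{C,x}$ be its output distribution on $|x\rangle$. Set
$$L=\lambda+1,\qquad T=4\lambda+3,\qquad k=2LT+3\lambda.$$
Put $Q=2^\kappa$. Choose an LWE dimension $n=\mathrm{poly}(\kappa)$ so that Assumption 2 gives level $k$ at modulus $Q^2$. We identify $\mathbb Z_{Q^2}^n$ with $\{0,1\}^m$ as a set, where $m=2\kappa n$.

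### 5.1 Ring programs

A Bell measurement of two equal-length registers returns $(a,b)$. Here $(-1)^{\langle R,a\rangle}$ and $(-1)^{\langle S,b\rangle}$ are the measured values of $\mathsf Z^R\otimes\mathsf Z^R$ and $\mathsf X^S\otimes\mathsf X^S$.

A *ring program* is a list of Boolean functions $f_j(x,o_1,\dots,o_{j-2};z)$ for $j\in[T]$, where $z=(p,q)\in\mathbb F_2^L\times\mathbb F_2^L$. On input $x$, stage $j$ prepares
$$|\psi_j\rangle=2^{-L}\sum_z(-1)^{f_j(x,o_1,\dots,o_{j-2};z)}|z\rangle$$
on registers $(p_j,q_j)$. If $j\ge2$, it then Bell-measures $(q_{j-1},p_j)$ to obtain $o_{j-1}=(a_{j-1},b_{j-1})$. A final Bell measurement of $(q_T,p_1)$ gives $o_T$. Neighboring indices are read cyclically. Write $\mathcal D_f(o\mid x)$ for the probability of $o=(o_1,\dots,o_T)$.

For fixed $x$ and $o$, define the nonadaptive program $f_j^*(z)=f_j(x,o_1,\dots,o_{j-2};z)$. Then
$$\mathcal D_f(o\mid x)=\mathcal D_{f^*}(o),\tag{1}$$
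since both sides are the squared overlap of the same product state with the same Bell basis vector.

For vectors $R_j,S_j\in\mathbb F_2^L$, put
$$\chi(o)=(-1)^{\sum_j(\langle R_j,a_j\rangle+\langle S_j,b_j\rangle)},\qquad\Gamma_j=(R_{j-1},R_j),\qquad\Delta_j=(S_{j-1},S_j).$$
The character $\chi$ is the value of the observable $\bigotimes_j\mathsf Z^{\Gamma_j}\mathsf X^{\Delta_j}$. With $\partial_j(z)=f_j^*(z)+f_j^*(z+\Delta_j)$, this gives
$$\mathbb E_{\mathcal D_{f^*}}[\chi]=\prod_j\nu_j,\qquad\nu_j=\mathbb E_z(-1)^{\langle\Gamma_j,z\rangle+\partial_j(z)}.\tag{2}$$
The substitution $z\mapsto z+\Delta_j$ shows that $\nu_j=0$ if $\langle\Gamma_j,\Delta_j\rangle=1$.

The next lemma combines gate teleportation [GC99] with a gadget of Aaronson and Ambainis [AA15].

**Lemma 9.** *From $C$ one can efficiently construct a ring program and a classical map $\mathsf{Out}$ such that $\mathsf{Out}(x,o)$ has distribution $\mathcal D_{C,x}$.*

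*Proof.* Write $H=\mathsf H^{\otimes L}$. Take $f_1=0$, so that $p_1$ and $q_1$ both hold $|+^L\rangle$. Each later stage uses $f_j=\langle p,q\rangle+g(p)$ for some $g$. If $q_{j-1}$ holds $|\phi\rangle$, then after outcome $(a,b)$ the register $q_j$ holds $HD_g\mathsf X^a\mathsf Z^b|\phi\rangle$.

We track a known Pauli error, with $\mathsf X$-part $\mathsf X^e$ just before $D_g$. We have
$$D_g\mathsf X^e=\mathsf X^eD_{g'}D_g,\qquad g'=g(\cdot+e)+g.$$
If $g$ has degree at most two, then $g'$ is affine, and one stage implements $HD_g$ up to a known Pauli. If $g$ is cubic, then $g'$ has degree at most two. Three stages with the functions $g,0,g'$ then implement $HD_{g'}\cdot H\cdot HD_{g'}D_g=HD_g$. The outcome that determines $g'$ is available in time.

Appending stages with $g=0$, we can thus implement $\mathsf I$, $\mathsf Z$ or $\mathsf{CCZ}$ in exactly four stages. For a Hadamard gate, use the identity $((\mathsf H\otimes\mathsf H)\mathsf{CZ})^3=\mathsf{SWAP}$ on the target and the spare qubit. Three such stages and one stage with $g=0$ apply $(\mathsf H\otimes\mathsf H)\mathsf{SWAP}$ to this pair and the identity elsewhere. The spare stays unentangled, and we track the swap classically.

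Begin with $g(p)=\langle(x,0),p\rangle$, which prepares $|x,0\rangle$. Implement the $\lambda$ gates, and end with $g=0$. This uses $4\lambda+2=T-1$ stages. Since $p_1$ holds $|+^L\rangle$, the outcome $b_T$ is a Hadamard-basis measurement of $q_T$. The map $\mathsf{Out}$ removes the Pauli error, undoes the swaps, and drops the spare bit. ∎

### 5.2 The protocol

Each stage has a hidden vector $h=(t,z)=(t,p,q)$, where $t\in\mathbb F_2^\kappa$ is the *trap*. The keys are as follows.

- Uniform invertible matrices $M_1,\dots,M_T$ of dimension $\kappa+L$, with $M_0=M_T$. Sampling them to error $2^{-k}$ suffices.
- For each stage, a tweakable permutation $\Pi_{j,\tau}$ whose outputs are pairs $(\rho,h)$ with $\rho\in\{0,1\}^m$.
- For each stage, a tweakable permutation $\Theta_{j,\tau}$. Its domain is long enough for every label used below, plus a flag bit. Brackets $[\cdot]$ denote zero padding to this length.
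- For each stage, a puncturable PRF $F_j(\tau,y)=(B,s,s^-,s^+,c,c_0)$. Here $B$ is a matrix with $m$ rows, $c_0$ is a bit, and the rest are vectors of the lengths required in (3).

A transcript consists of $x$ and strings $(y_j,v_j,U_j,V_j)_{j\in[T]}$. The *tag* of stage $j$ is
$$\tau_j=\big(x,(y_i,v_i)_{i<j},(U_i,V_i)_{i\le j-2}\big).$$

On input $(\tau,\omega)$, stage $j$ computes $(\rho,h)=\Pi_{j,\tau}(\omega)$, then $y=\Theta_{j,\tau}^{-1}[\rho]$, then $F_j(\tau,y)$, and finally
$$\begin{aligned}u^-&=M_{j-1}((t,p)+s^-),&u^+&=M_j((t,q)+s^+),\\u&=Bh+s,&\phi&=\langle c,h\rangle+c_0+f_j(\tau;z).\end{aligned}\tag{3}$$

To decode a transcript, evaluate each $F_j(\tau_j,y_j)$ and put $\gamma_j=c_j+B_j^{\mathsf T}v_j=(\gamma_j^t,\gamma_j^p,\gamma_j^q)$. Define
$$\begin{aligned}(\hat a_j,a_j)&=M_j^{-1}U_j+s_j^++s_{j+1}^-,\\(\hat b_j,b_j)&=M_j^{\mathsf T}V_j+(\gamma_j^t,\ \gamma_j^q+\gamma_{j+1}^p),\end{aligned}\tag{4}$$
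and $o_j=(a_j,b_j)$. The tag $\tau_j$ determines $x,o_1,\dots,o_{j-2}$. In (3), $f_j(\tau;z)$ is the ring program evaluated on these values.

> **Protocol 2: Blind verification of quantum sampling**
>
> **Gen**$(1^\lambda,C)$. Construct $f$ by Lemma 9 and sample the keys. Publish $\mathsf{pk}=\mathsf{iO}(P)$, where $P$ has these entry points.
>
> - $\mathsf{Fwd}_j(\tau,\omega)=(y,u^-,u^+,u)$ and $\mathsf{Phase}_j(\tau,\omega)=\phi$.
> - $\mathsf{Back}_j(\tau,y,u^-,u^+,u)$ reads $\rho$ from $y$ and $h$ from $u^\pm$. It returns $\omega=\Pi_{j,\tau}^{-1}(\rho,h)$ if $\mathsf{Fwd}_j(\tau,\omega)$ matches its input, and $\bot$ otherwise.
> - $\mathsf{Check}$ accepts a transcript if $\sum_j\hat a_j=0$ and $\sum_j\hat b_j=0$.
>
> **Prove**$(\mathsf{pk},x)$. For $j=1,\dots,T$:
>
> 1. Prepare $\sum_\omega(-1)^{\mathsf{Phase}_j(\tau_j,\omega)}|\mathsf{Fwd}_j(\tau_j,\omega)\rangle$, using $\mathsf{Back}_j$ to erase $\omega$.
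> 2. Measure $y_j$. Measure $u$ in the Hadamard basis to get $v_j$.
> 3. If $j\ge2$, Bell-measure $(u_{j-1}^+,u_j^-)$ to get $(U_{j-1},V_{j-1})$.
>
> Finally Bell-measure $(u_T^+,u_1^-)$ to get $(U_T,V_T)$, and return the transcript.
>
> **Verify.** Run the published $\mathsf{Check}$.
>
> **Dec.** Using the secret keys, compute $o$ by (4) and return $\mathsf{Out}(x,o)$.

The *blank key* is generated in the same way with every $f_j=0$. It does not depend on $C$.

**Theorem 10.** *Suppose Assumptions 1 and 2 hold. For all large $\lambda$, every $C$, and every quantum adversary $\mathcal A$ of size at most $2^\lambda$, the following hold.*

1. *Completeness: an honest transcript on input $x$ always passes, and its decoding has distribution $\mathcal D_{C,x}$. Honest transcripts also always pass under the blank key.*
2. *Blindness: $\mathcal A$ distinguishes $\mathsf{pk}$ from the blank key with advantage at most $2^{-\lambda}$.*
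3. *Soundness: let $\mathsf{Acc}_x$ be the event that $\mathcal A$ returns a passing transcript with input $x$, and let $\varepsilon(x)$ be its probability under the blank key. Under $\mathsf{pk}$,*
$$\sum_{x,\mathsf{out}}\Big|\Pr[\mathsf{Acc}_x\wedge\mathsf{Dec}=\mathsf{out}]-\varepsilon(x)\,\mathcal D_{C,x}(\mathsf{out})\Big|\le2^{-\lambda}.$$

We prove three lemmas and then the theorem.

### 5.3 Hiding measurements and phases

A *configuration* is an experiment whose program is that of Protocol 2, with two generalizations. The functions $f_j(\tau;z)$ are arbitrary, and
$$y=\Theta_{j,\tau}^{-1}[\rho,\Lambda_j(\tau)z]$$
for a $2L\times2L$ matrix $\Lambda_j(\tau)$. Measuring $y$ thus also measures $\Lambda_j(\tau)z$. In the protocol, $\Lambda_j=0$.

Both $f_j$ and $\Lambda_j$ must be *admissible*, meaning computable by polynomial-size circuits that may use the matrices $M_i$ and evaluate $F_1,\dots,F_{j-1}$. The score may use all the $M_i$ and evaluate all the $F_i$.

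The *observers* of stage $j$ are the later stages, $\mathsf{Check}$, and the score. We require that they read $F_j$ only through $s^\pm$, $c$, and products $Bh$. This is enough to compute any $\langle\gamma_j,h\rangle$. Note that $\mathsf{Check}$ needs only the products $B(t,0)$.

In every hybrid below, $\mathsf{Back}_j$ inverts $\mathsf{Fwd}_j$ on its image and returns $\bot$ elsewhere. So $\mathsf{Fwd}_j$ determines its functionality.

**Lemma 11 (Hidden measurement).** *Fix a configuration, a stage $j$, an admissible set $\mathcal T$ of tags, and a linear functional $\beta$ of $z$. Suppose that for tags in $\mathcal T$, a given row of $\Lambda_j$ is zero, and the observers use only products $B(t,z)$ with $\beta(z)=0$. Then setting that row to $\beta$ on $\mathcal T$ is harmless.*

*Proof.* All changes concern stage $j$ and tags in $\mathcal T$. We abbreviate $\beta(z)$ to $\beta$.

We first record a *relabeling* rule. Suppose two label maps $\ell(\rho,h)$ and $\ell'(\rho,h)$ have efficiently recognizable images, and each is efficiently computable from the other. Then replacing $\ell$ by $\ell'$ inside $\Theta^{-1}[\cdot]$ is harmless. To see this, apply Lemma 5 to the involution exchanging $\ell$ with flag $0$ and $\ell'$ with flag $1$. Then apply it to the involution that flips the flag.

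Let $A\in\mathbb Z_{Q^2}^{N\times n}$ and $w\in\{0,\dots,Q-1\}^N$ be uniform, and let $\eta\in\mathbb Z_{Q^2}^N$. Write $\mathrm{rd}(a)=\lfloor(a\bmod Q^2)/Q\rfloor$ coordinatewise, and put
$$G(\beta,\rho)=\mathrm{rd}(A\rho+\beta\eta+w).$$
Define an intermediate experiment $\mathcal X$ by setting
$$y=\Theta^{-1}[G(\beta,\rho),\Lambda_jz],\qquad u=(Bh+s)\oplus\rho.$$
Here $\mathsf{Back}_j$ reads $h$ from $u^\pm$ and then reads $\rho$ from $u$, so no trapdoor is needed. By LWE, switching between uniform $\eta$ and $\eta=A\rho_0+e$ is harmless. We analyze the two cases, now sampling $A$ with a trapdoor.

*Case 1: $\eta$ is uniform.* A collision of $G$ between the two values of $\beta$ would put $\eta$ within $\ell_\infty$-distance $Q$ of $A\mathbb Z_{Q^2}^n$. This has probability at most $Q^{2n}(3/Q)^N\le2^{-k}$. For fixed $\beta$, the trapdoor recovers $\rho$ from $G(\beta,\rho)$. We may therefore assume that $G$ is injective and efficiently invertible.

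Then $y$ determines $\rho$, and Lemma 4 lets us replace $s$ by $s\oplus\rho$. This restores $u=Bh+s$ and does not affect the observers. Relabeling gives the configuration in which the given row equals $\beta$.

*Case 2: $\eta=A\rho_0+e$.* Reindex by $\rho\mapsto\rho-\beta\rho_0$. This map is a product of the involutions $\rho\mapsto-\rho$ and $\rho\mapsto-\rho-\beta\rho_0$. The first label field becomes $\mathrm{rd}(A\rho+\beta e+w)$, from which the trapdoor recovers $\rho$.

The string added to $u$ is now
$$\rho-\beta\rho_0=\rho\oplus\beta\delta,\qquad\delta=\rho\oplus(\rho-\rho_0).$$
Both $\rho$ and $\delta$ are determined by $y$. By Lemma 4, replace $s$ by $s\oplus\rho$, and replace $B$ by the linear map $h\mapsto Bh+\beta(z)\delta$. This restores $u=Bh+s$. By hypothesis, every product used by an observer is unchanged.

Let $\mathrm{split}(\rho)$ indicate that $\mathrm{rd}(A\rho+w)\ne\mathrm{rd}(A\rho+e+w)$. Relabel to $[\rho,\Lambda_jz]$, with $\mathrm{split}(\rho)\cdot\beta$ written in the position of the given row. Now $w$ appears only in $\mathrm{split}$.

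Coordinate $i$ splits exactly when $w_i\equiv-(A\rho)_i-r\pmod Q$ for some integer $r$ with $\min(0,e_i)<r\le\max(0,e_i)$. These are polynomially many equality tests against the uniform $\kappa$-bit string $w_i$. Applying Lemma 6 to each $w_i$ replaces $\mathrm{split}$ by zero. This gives the original configuration. ∎

**Lemma 12 (Hidden phases).** *Suppose that on an admissible set $\mathcal T$ of stage-$j$ tags, $\Lambda_j=0$ and the observers use only the products $B(t,0)$. Then replacing $f_j$ on $\mathcal T$ by any admissible $f_j'$ is harmless.*

*Proof.* Apply Lemma 11 to each coordinate of $z$, making $\Lambda_j$ the identity on $\mathcal T$. Now $y$ determines $z$. By Lemma 4, add $f_j(\tau;z)+f_j'(\tau;z)$ to $c_0$, which no observer reads. Then apply Lemma 11 in reverse. ∎

### 5.4 Accepted transcripts respect hidden parities

Fix a character $\chi$, with $\Gamma_j$ and $\Delta_j$ as in Section 5.1. Choose $\theta_j$ with $\langle\theta_j,\Delta_j\rangle=1$, or put $\theta_j=0$ if $\Delta_j=0$. Define
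$$\Lambda_jz=z+\langle\theta_j,z\rangle\Delta_j,\qquad\text{so that }\Lambda_j\Delta_j=0.\tag{5}$$
Let $P_\chi$ be the program with these matrices and with all $f_j=0$.

For any transcript, let $\bar z_j$ be the second field of $\Theta_{j,\tau_j}(y_j)$. On outputs of $\mathsf{Fwd}_j$, this equals $\Lambda_jz$. Put
$$\begin{aligned}\xi&=\sum_j\langle S_j,b_j\rangle=\sum_j\big(\langle V_j,M_j(0,S_j)\rangle+\langle\gamma_j,(0,\Delta_j)\rangle\big),\\\zeta&=\sum_j\big(\langle R_j,a_j\rangle+\langle\Gamma_j,\bar z_j\rangle\big).\end{aligned}\tag{6}$$

**Lemma 13.** *When $\mathcal A$ receives $\mathsf{iO}(P_\chi)$, we have $\Pr[\mathsf{Check}\wedge\xi=1]\approx0$. If $\langle\Gamma_j,\Delta_j\rangle=0$ for every $j$, then also $\Pr[\mathsf{Check}\wedge\zeta=1]\approx0$.*

*Proof.* In each part, the score is the indicator of the stated event. Sample a uniform $\alpha\in\mathbb F_2^\kappa$. We will choose linear involutions $N_j$ and $J_j$ and make three changes.

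- Replace $M_j$ by $M_jN_j$. This preserves its distribution.
- Reindex $h$ by $J_j$, using Lemma 5.
- Replace $(B,c,s^-,s^+)$ by $(BJ_j,J_j^{\mathsf T}c,N_{j-1}s^-,N_js^+)$, using Lemma 4.

These changes send $(\hat a_j,a_j)$ to $N_j(\hat a_j,a_j)$ and $\gamma_j$ to $J_j^{\mathsf T}\gamma_j$. To follow the second check, we use the identity
$$\Big\langle t,\sum_j\hat b_j\Big\rangle=\sum_j\big(\langle V_j,M_j(t,0)\rangle+\langle\gamma_j,(t,0)\rangle\big)\qquad\text{for all }t.\tag{7}$$

*The parity $\xi$.* Take
$$N_j(t,p)=(t,\ p+\langle\alpha,t\rangle S_j),\qquad J_j(t,z)=(t,\ z+\langle\alpha,t\rangle\Delta_j).$$
The label is unchanged because $\Lambda_j\Delta_j=0$. The map $J_j$ acts as $N_{j-1}$ on $(t,p)$ and as $N_j$ on $(t,q)$. So the changes cancel in every expression of (3), and all stages can be written without $\alpha$.

The values $\hat a_j$ and $\xi$ are unchanged. By (6) and (7), $\sum_j\hat b_j$ changes by $\xi\alpha$. In the original variables, $\mathsf{Check}$ therefore reads
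$$\sum_j\hat a_j=0,\qquad\sum_j\hat b_j=\xi\alpha.$$
Now $\alpha$ occurs only in an equality test, and the event requires that test to succeed. Lemma 6 proves the first claim.

*The parity $\zeta$.* Take
$$N_j(t,p)=(t+\langle R_j,p\rangle\alpha,\ p),\qquad J_j(t,p,q)=(t+\langle R_{j-1},p\rangle\alpha,\ p,\ q).$$
Using Lemma 4 again, also add $(\langle\Gamma_j,\bar z_j\rangle\alpha,0)$ to the new $s^+$. The hypothesis gives $\langle\Gamma_j,\Lambda_jz\rangle=\langle\Gamma_j,z\rangle$. Hence, inside $\mathsf{Fwd}_j$,
$$(t+\langle R_{j-1},p\rangle\alpha,\ q)+(\langle\Gamma_j,\bar z_j\rangle\alpha,\ 0)=N_j(t,q).$$
The changes again cancel in (3), and the label is unchanged.

The maps $N_j$ and $J_j$ fix every vector $(t,0)$, so $\sum_j\hat b_j$ is unchanged by (7). The value $\zeta$ is unchanged, while $\sum_j\hat a_j$ changes by $\zeta\alpha$. Thus $\mathsf{Check}$ reads $\sum_j\hat a_j=\zeta\alpha$ and $\sum_j\hat b_j=0$. Lemma 6 applies as before. ∎

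### 5.5 Proof of Theorem 10

**Completeness.** After measuring $y_j$ and $v_j$, the prover holds a state proportional to
$$\sum_h(-1)^{\langle\gamma_j,h\rangle+f_j(\tau_j;z)}|u^-\rangle|u^+\rangle.$$
This is $\sum_t|t,t\rangle\otimes|\psi_j\rangle$, with Pauli masks and the changes of basis $M_{j-1},M_j$ applied. Equation (4) undoes their effect on the Bell outcomes. Hence $o$ has distribution $\mathcal D_f(\cdot\mid x)$, and Lemma 9 gives the output distribution.

The pairs $(\hat a_j,\hat b_j)$ are the Bell outcomes of a ring of EPR pairs. Each pair is stabilized by $\mathsf Z\otimes\mathsf Z$ and $\mathsf X\otimes\mathsf X$, so both sums vanish. This holds for every $f$.

**Blindness.** Let the score be the adversary's output bit. For $j=T,T-1,\dots,1$, replace $f_j$ by zero on all tags. When we reach stage $j$, the later stages no longer read $F_j$, so Lemma 12 applies. We end with the blank key.

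**Soundness.** Fix $x$ and a target outcome $o^*$. We prove
$$\Pr[\mathsf{Acc}_x\wedge o=o^*]\approx\varepsilon(x)\,\mathcal D_f(o^*\mid x).\tag{8}$$

*Step 1: Removing adaptivity.* Let $f^*$ be the nonadaptive program for $(x,o^*)$, and let the score indicate the event in (8). Implement the score by first testing $\mathsf{Acc}_x$, then decoding $o_1,o_2,\dots$ in order, and stopping at the first failure.

Let $\mathcal T_j$ contain the tags whose input or decoded outcomes disagree with $(x,o_1^*,\dots,o_{j-2}^*)$. Outside $\mathcal T_j$, we already have $f_j=f_j^*$. On $\mathcal T_j$, the score stops before it needs $\gamma_j^p$ or $\gamma_j^q$.

Proceed from $j=T$ down to $1$. The later stages are already nonadaptive, so Lemma 12 lets us replace $f_j$ by $f_j^*$ on $\mathcal T_j$. It remains to prove (8) for the program $f^*$.

*Step 2: Isolating a character.* Consider the score $\mathbf 1[\mathsf{Acc}_x]\chi(o)$. By (6), the observers of stage $j$ use only $B(t,0)$ and $B(0,\Delta_j)$. Every row of the matrix in (5) vanishes on $\Delta_j$. Lemma 11 therefore lets us install these matrices on all tags.

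*Step 3: Moving the phases into the score.* For each stage, sample a uniform $\mu_j=(\mu_j^p,\mu_j^q)\in\mathbb F_2^{2L}$. Reindex by $z\mapsto z+\mu_j$. Also reindex $\Theta_j$ by adding $\Lambda_j\mu_j$ to the second field, so that the label is again $[\rho,\Lambda_jz]$.

Now apply Lemma 4 with the following bijection, which leaves $B$ fixed:
$$\begin{aligned}s^-&\mapsto s^-+(0,\mu_j^p),\qquad s^+\mapsto s^++(0,\mu_j^q),\qquad s\mapsto s+B(0,\mu_j),\\c&\mapsto c':=c+\partial_j(\bar z_j+\mu_j)\,(0,\theta_j),\\c_0&\mapsto c_0+\langle c',(0,\mu_j)\rangle+f_j^*(\bar z_j+\mu_j).\end{aligned}$$
The first line cancels $\mu_j$ in $u^\pm$ and $u$. Inside the stage we have $z=\bar z_j+\langle\theta_j,z\rangle\Delta_j$, and so
$$f_j^*(z+\mu_j)=f_j^*(\bar z_j+\mu_j)+\langle\theta_j,z\rangle\,\partial_j(\bar z_j+\mu_j).$$
The phase therefore becomes $\langle c,h\rangle+c_0$. No trap coordinate changes, so neither does $\mathsf{Check}$. The program is now equivalent to $P_\chi$, which does not involve any $\mu_j$.

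By (4), the score has been multiplied by
$$\prod_j(-1)^{\langle\Gamma_j,\mu_j\rangle+\partial_j(\bar z_j+\mu_j)}.$$
The $\mu_j$ are now independent of the keys and the transcript. Averaging over them turns this factor into $\prod_j(-1)^{\langle\Gamma_j,\bar z_j\rangle}\nu_j$. Hence
$$\mathbb E_{f^*}\big[\mathbf 1[\mathsf{Acc}_x]\chi(o)\big]\approx\Big(\prod_j\nu_j\Big)\,\mathbb E_{P_\chi}\big[\mathbf 1[\mathsf{Acc}_x](-1)^{\xi+\zeta}\big].$$

*Step 4: Fourier inversion.* If some $\langle\Gamma_j,\Delta_j\rangle=1$, then $\prod_j\nu_j=0$. Otherwise, Lemma 13 shows that the last expectation is $\approx\Pr_{P_\chi}[\mathsf{Acc}_x]$, and Lemma 11 shows that this is $\approx\varepsilon(x)$. In both cases, (2) gives
$$\mathbb E_{f^*}\big[\mathbf 1[\mathsf{Acc}_x]\chi(o)\big]\approx\varepsilon(x)\,\mathbb E_{\mathcal D_{f^*}}[\chi].$$
The error bound is uniform in $\chi$. Multiply by $\chi(o^*)$, average over all characters, and apply (1). This proves (8).

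Summing over the $2^{\lambda+2LT}$ pairs $(x,o^*)$ gives total error $\mathrm{poly}(\lambda)2^{-2\lambda}\le2^{-\lambda}$. Applying $\mathsf{Out}$ cannot increase it. ∎

**Corollary 14 (Reusable verification).** *Under Assumptions 1 and 2, every language in $\mathsf{BQP}$ has a non-interactive, privately verifiable classical argument with instance-independent setup. It remains sound when the prover chooses statements adaptively and learns every decision.*

*Proof.* Use Protocol 2 for a circuit that decides the language with exponentially small error. Accept if the input is correctly padded, $\mathsf{Check}$ passes, and the decoded answer is $1$.

Call a correctly padded submission *bad* if it passes $\mathsf{Check}$ but decodes to the wrong answer. Until the first bad submission, a quantum algorithm can simulate the decisions from $\mathsf{pk}$ alone, by running $\mathsf{Check}$ and deciding the language itself. Guessing the position of the first bad submission loses a polynomial factor. By Theorem 10, a bad submission therefore has negligible probability. ∎

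## 6 A complete test of quantumness

Say that quantum sampling is *infinitely often easy* if, for every constant $c$, there is a PPT sampler with the following property for infinitely many $n$. Given $1^n$ and any quantum circuit of size and width at most $n^c$, it samples the output on the all-zero input to total variation error $2^{-n^c}$. This condition implies $\mathsf{BQP}\subseteq\mathrm{i.o.}\mathsf{BPP}$.

In the *blank test*, the challenge is the blank key of Protocol 2. A response is accepted if it has input $0^\lambda$ and passes $\mathsf{Check}$.

**Theorem 15.** *Under Assumptions 1 and 2, the following are equivalent.*

1. *Quantum sampling is not infinitely often easy.*
2. *The blank test is a publicly verifiable two-message proof of quantumness.*
3. *Some two-message proof of quantumness exists.*

*In particular, all three hold if $\mathsf{BQP}\not\subseteq\mathrm{i.o.}\mathsf{BPP}$ or $\mathsf{coNP}\not\subseteq\mathrm{i.o.}\mathsf{AM}$.*

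*Proof.* Statement 2 implies statement 3. If statement 1 fails, we can simulate the honest prover of any two-message protocol, with its challenge hardwired, at infinitely many security parameters. So statement 3 implies statement 1.

The blank test is publicly verifiable and perfectly complete. To show that statement 1 implies statement 2, suppose a PPT prover $\mathcal A$ passes with probability at least $1/p(\lambda)$ for infinitely many $\lambda$, where $p$ is a polynomial.

Given $1^n$ and $C$, run $\lambda p(\lambda)$ independent trials for each $\lambda\in[n^{c+1},(n+1)^{c+1})$. A trial generates a key for $C$, runs $\mathcal A$, and decodes the response if it passes with input $0^\lambda$. Return the first decoded sample, or a fixed string if there is none.

By Theorem 10, each trial is within distance $2^{-\lambda}$ of an ideal trial. The ideal trial succeeds with the prover's blank-test probability and, on success, returns an exact sample. For infinitely many $n$, the interval contains a $\lambda$ at which this probability is at least $1/p(\lambda)$. For these $n$, the total error is at most
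$$\mathrm{poly}(n)\,2^{-n^{c+1}}+e^{-n^{c+1}}\le2^{-n^c}.$$
Thus quantum sampling is infinitely often easy.

Finally, $\mathsf{BQP}\not\subseteq\mathrm{i.o.}\mathsf{BPP}$ implies statement 1, and $\mathsf{coNP}\not\subseteq\mathrm{i.o.}\mathsf{AM}$ implies statement 3 by Theorem 7. ∎

## 7 AI disclosure

This paper was written by an AI system. The proofs have not been machine-checked.
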